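\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{Defi}[theo]{Definition}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\Pic}{\operatorname{Pic}}
\title{Jumping lines and integral Hodge classes\\ on cubic threefold fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
We give a new proof of Voisin's theorem that degree $4$ integral Hodge classes are algebraic on a fourfold fibered in cubic threefolds over a curve. The singular fibers may be arbitrary, as in the extension by Colliot-Th\'el\`ene and Pirutka. The rational connectedness of Abel--Jacobi fibers is replaced by a count: a general divisor in a suitable linear system on the Fano surface is the locus of jumping lines of one or two vector bundles of a given type. Tsen's theorem then suffices to descend $1$-cycles.
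\end{abstract}

\section{Introduction}

Our subject is the following theorem.

\begin{theo}\label{main}
Let $X$ be a smooth projective complex fourfold, and let $f:X\to\Gamma$ be a morphism onto a smooth curve whose general fiber is a smooth cubic threefold. Then every integral Hodge class of degree $4$ on $X$ is algebraic.
\end{theo}

Voisin \cite{Vo} proved it for fibers with at worst ordinary quadratic singularities, and Colliot-Th\'el\`ene and Pirutka \cite{CTP} removed this restriction. Both proofs rest on two families of curves on a general cubic threefold whose Abel--Jacobi maps have rationally connected general fibers. Elliptic quintics \cite{MT}, \cite{IM} account for the degrees prime to $3$, and elliptic sextics for the others. The sextic case is the hard part of \cite{Vo}. It involves two degenerations, residuation on quartic scrolls, the maximal rationally connected fibration and variations of Hodge structure. Cycles are then produced with the theorems of Graber--Harris--Starr and Hogadi--Xu. Li, Lin, Pertusi and Zhao \cite{LLPZ} have since obtained other families with rationally connected fibers, using Bridgeland stability.

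We do not reprove these rational connectedness statements, and we use none of them. We establish directly the following descent theorem.

\begin{theo}\label{descent}
Let $K$ be a field of characteristic $0$ all of whose finite extensions have trivial Brauer group, and let $Y\subset\PP^4_K$ be a smooth cubic threefold. Then every Galois invariant class in $CH^2(Y_{\overline K})$ comes from $CH^2(Y)$.
\end{theo}

For $K=\mathbb{C}(\Gamma)$, this is deduced in \cite{CTP} from the results on quintics and sextics. Our argument runs as follows. A $1$-cycle $\alpha$ determines a linear system on the surface of lines of $Y$. For general $\alpha$ of degree $3$, a general member of this system is the divisor of jumping lines of one or two rank $3$ bundles of a certain type, and they have $c_2=\alpha$ (Theorem \ref{count}). If $\alpha$ is invariant, it therefore descends to a quadratic extension of $K$. For $\alpha$ of degree $2$, the same construction gives a single bundle, of rank $2$. As $Y$ acquires a line over an extension of odd degree, norms finish the proof.

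The rank $2$ case is a form of a result of \cite{MT}, \cite{IM}. Beauville \cite{Be} simplified its proof by restricting the conic bundle structure of $Y$ to plane conics, a method he attributes to Iliev. We use this method with plane cubics as well. The resulting dictionary between bundles of rank $r$ and plane curves of degree $r$ is an elementary version of the one that Lahoz, Macr\`i and Stellari \cite{LMS} obtain through Clifford modules. For jumping lines in rank $2$, see \cite{Ku}. The count in rank $3$ and its use for descent are, to our knowledge, new. They were suggested by the double cover $SU_C(3)\to\PP^8$ for a curve $C$ of genus $2$ (see \cite{Or}).

Section \ref{prelim} collects classical facts. Section \ref{bundles} proves the count, and then derives Theorems \ref{descent} and \ref{main} from it.

\section{Preliminaries on lines and jumping divisors}\label{prelim}

Until subsection \ref{appli}, $Y\subset\PP^4$ is a smooth cubic threefold over an algebraically closed field $k$ of characteristic $0$, with hyperplane class $H$. A sheaf is \emph{acyclic} if all its cohomology groups vanish. Let $F$ be the variety of lines in $Y$, and let $p:P\to F$, $q:P\to Y$ be the universal line. For $\alpha\in CH^2(Y)$, put
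$$L_\alpha=p_*q^*\alpha\in\Pic F.$$
Let $J_d\subset CH^2(Y)$ be the set of classes of degree $d$. We use the following results of Clemens--Griffiths \cite{CG} and Murre \cite{Mu} (see also \cite[\S2]{CTP}, \cite[\S3]{Be}).

\begin{theo}\label{classical}
(i) $F$ is a smooth connected surface, and $\omega_F$ is the Pl\"ucker bundle $L_{H^2}$.

(ii) The map $\alpha\mapsto L_\alpha$ identifies $J_0$ with $\Pic^0F$, which has dimension $5$. Over $\mathbb{C}$, the map $p_*q^*:H^3(Y,\ZZ)\to H^1(F,\ZZ)$ is an isomorphism.

(iii) The differences of two lines form an ample divisor in $J_0$.

(iv) Let $\sigma:\tY\to Y$ be the blow-up of a general line $l$. Projection from $l$ is a conic bundle $\pi:\tY\to\PP^2$ whose discriminant is a smooth quintic $\Delta$. The components of the singular fibers are the other lines meeting $l$. They form a smooth connected curve $C\in|L_l|$ with $C^2=5$, and $\rho:C\to\Delta$ is an \'etale double cover.
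\end{theo}

Thus each $J_d$ is a component of $\Pic F$. A nonconstant image of $F$ in $J_0$ meets every ample divisor, so (iii) shows that
\begin{equation}\label{three}
F^3\to J_1,\quad (l,l_1,l_2)\mapsto l_1+l_2-l,\quad\text{is surjective.}
\end{equation}

Fix $l$ as in (iv). Let $A$ be the exceptional divisor of $\sigma$, and call the fibers of $A\to l$ \emph{rulings}. Put $h=\pi^*\cO(1)=H-A$. Then
$$K_{\tY}=-H-h,\qquad R\sigma_*\cO(-h)=\cO_Y(-1),\qquad R\pi_*\cO_{\tY}=\cO_{\PP^2}.$$

Set $M_\alpha=L_\alpha|_C$. The curve $C$ is ample, since $3C$ is numerically canonical. By the Lefschetz theorem, $\alpha\mapsto M_\alpha$ is therefore injective. The genus of $C$ is $11$, and
\begin{equation}\label{canonical}
M_{H^2+l}=\omega_C=\rho^*\cO_\Delta(2).
\end{equation}
For a general line $m$, five lines meet both $l$ and $m$, one over each point of $\pi(m)\cap\Delta$. So $M_m$ has norm $\cO_\Delta(1)$. General lines generate $CH^2(Y)$ by (\ref{three}), hence $M_\alpha$ has norm $\cO_\Delta(d)$ for all $\alpha\in J_d$.

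For $1\leq d\leq3$, let $W_d$ be the variety of effective divisors $D$ on $C$ with $\rho_*D\in|\cO_\Delta(d)|$. For such a $D$, a unique plane curve $Q_D$ of degree $d$ cuts out $\rho_*D$. The map $D\mapsto Q_D$ is finite and surjective, so $W_1,W_2,W_3$ have dimensions $2,5,9$. We call $D$ \emph{regular} if $Q_D$ is smooth and transverse to $\Delta$.

\begin{lemm}\label{dimensions}
(i) For general $\alpha\in J_2$, the system $|L_\alpha|$ has at most one member. Such a member does not contain $C$ and cuts on it a regular divisor.

(ii) For general $\alpha\in J_3$, we have $\dim|M_\alpha|\leq4$ and $\dim|L_\alpha|\leq5$.

(iii) The special divisors in $W_3$ form a subset of dimension at most $7$.
\end{lemm}

\begin{proof}
The systems $|M_\alpha|$, for $\alpha$ in the fivefold $J_d$, are disjoint subsets of $W_d$. For general $\alpha$ of degree $1,2,3$, this gives respectively $h^0(M_\alpha)\leq0,1,5$. As $h^0(L_\alpha)=0$ for $0\neq\alpha\in J_0$, the sequences
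$$0\to L_{\alpha-l}\to L_\alpha\to M_\alpha\to0$$
give $h^0(L_\alpha)\leq0,1,6$. The nonregular divisors in $W_2$ depend on only $4$ parameters, so (i) and (ii) follow.

If $D\in W_3$ is special, then $|K_C-D|\subset W_1$. The classes with $\dim|K_C-D|=j$ thus depend on at most $2-j$ parameters, and for them $\dim|D|=j+5$. This proves (iii).
\end{proof}

\begin{Defi}
A vector bundle $E$ on $Y$ is admissible if $E$ and $E(-1)$ are acyclic and $E$ is trivial on a general line.
\end{Defi}

For such a bundle, $Rp_*q^*E(-1)$ is represented by a generically bijective map of vector bundles on $F$. Its determinant defines the \emph{jumping divisor} $Z(E)$, whose support is the set of lines on which $E$ is not trivial.

\begin{lemm}\label{class}
If $E$ is admissible of rank $r$, then $c_2(E)\in J_r$ and $Z(E)\in|L_{c_2(E)}|$.
\end{lemm}

\begin{proof}
We have $c_1(E)=0$, so Riemann--Roch on a hyperplane section gives $0=\chi(E)-\chi(E(-1))=r-\deg c_2(E)$. In the Grothendieck group of the $\PP^1$-bundle $P$, write $q^*E=p^*u+p^*v\cdot(\cO(H)-1)$. Then $v=Rp_*q^*E(-1)$ has rank $0$, and $c_1(v)=-Z(E)$. It follows that $c_2(q^*E)=p^*c_2(u)-p^*c_1(v)\cdot H$. Now apply $p_*$.
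\end{proof}

\section{On bundles with given jumping lines on the cubic threefold}\label{bundles}

The following result takes the place of the theorems on elliptic quintics and sextics.

\begin{theo}\label{count}
Let $r\in\{2,3\}$ and let $\alpha\in J_r$ be general. Then $|L_\alpha|$ is nonempty, and its general member is the jumping divisor of at least one and at most $r-1$ admissible bundles of rank $r$, up to isomorphism. These bundles are simple and have $c_2=\alpha$.
\end{theo}

\begin{proof}
A \emph{pair of degree $r$} consists of a plane curve $Q$ of degree $r$ meeting $\Delta$ in $5r$ distinct points, together with a line bundle $N$ on $S=\pi^{-1}(Q)$ such that:
\begin{itemize}
\item $N$ is globally generated and has degree $1$ on the fibers of $S\to Q$;
\item $h^0(N)=r$, and $h^i(N)=0$ for $i>0$.
\end{itemize}
Each singular fiber contains exactly one line on which $N$ has degree $1$. These $5r$ lines form a divisor $D_N\in W_r$, with $Q_{D_N}=Q$.

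As $S$ is a Cartier divisor, the evaluation sequence
\begin{equation}\label{eval}
0\to\cE_N^*(-h)\to H^0(N)\otimes\cO_{\tY}\to N\to0
\end{equation}
defines a vector bundle $\cE_N$ on $\tY$, of rank $r$ and with $c_1=0$. The dual sequence is
\begin{equation}\label{dual}
0\to\cO(-h)^r\to\cE_N\to N^{-1}((r-1)h)\to0.
\end{equation}
Let $R\not\subset S$ be a ruling or a line disjoint from $l$. Then $h\cdot R=1$, so $\cE_N|_R$ is trivial exactly when $\cE_N^*(-h)|_R$ has no sections. Restricting (\ref{eval}) to $R$, we find:
\begin{equation}\label{test}
\cE_N|_R\text{ is trivial}\iff\text{no nonzero section of $N$ vanishes on }R\cap S.
\end{equation}

We call the pair \emph{good} if $\cE_N$ is trivial on at least one ruling. We need five lemmas, whose proofs come afterwards. The first two translate between bundles and pairs.

\begin{lemm}\label{forward}
For a good pair, $\cE_N=\sigma^*E_N$ with $E_N$ admissible. The divisor $Z(E_N)$ does not contain $C$, and $Z(E_N)|_C=D_N$.
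\end{lemm}

\begin{lemm}\label{backward}
Let $E$ be admissible of rank $r$, and suppose that $Z(E)$ cuts a regular divisor $D$ on $C$. Then $E$ is simple, and $E\cong E_N$ for a good pair $(Q_D,N)$ with $D_N=D$.
\end{lemm}

The third gives the upper bound.

\begin{lemm}\label{two}
Fix a regular $D\in W_r$, and consider the good pairs with $D_N=D$. If $r=2$, there is at most one. If $r=3$, a line disjoint from $l$ lies in $Z(E_N)$ either for all of them or for at most two.
\end{lemm}

The last two give existence.

\begin{lemm}\label{exist2}
For general lines $l,l_1,l_2$, there is an admissible bundle of rank $2$ with $c_2=H^2+l-l_1-l_2$.
\end{lemm}

\begin{lemm}\label{exist3}
There is a family $(Q_t,N_t)$ of good pairs of degree $3$, over an irreducible variety $T$ of dimension $10$, such that $t\mapsto Q_t$ dominates $|\cO_{\PP^2}(3)|$ and $t\mapsto Z(E_{N_t})$ is generically finite onto its image.
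\end{lemm}

Granting these, let $r=2$. By (\ref{three}) and Lemma \ref{exist2}, a general $\alpha\in J_2$ is the second Chern class of an admissible bundle. Its jumping divisor is the only member of $|L_\alpha|$, and cuts a regular divisor on $C$ (Lemmas \ref{class} and \ref{dimensions}(i)). Simplicity and uniqueness follow from Lemmas \ref{backward} and \ref{two}.

Now let $r=3$. Shrink $T$ so that all $Q_t$ are smooth. The divisors $D_{N_t}$ depend on $9$ parameters. By Lemma \ref{dimensions}(iii), the general one is nonspecial, so it moves in a linear system of dimension $4$. Their classes $M_{c_2(E_{N_t})}$ therefore depend on $5$ parameters, which means that $c_2:T\to J_3$ is dominant. For general $\alpha$, the divisors $Z(E_{N_t})$ consequently fill a $5$-dimensional constructible subset of $|L_\alpha|$. By Lemma \ref{dimensions}(ii), this subset contains a dense open set $\Omega$ of $|L_\alpha|=\PP^5$.

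Let $Z\in\Omega$ and $D=Z|_C$. As $\dim|M_\alpha|\leq4$, there is another $Z'\in\Omega$ with $Z'|_C=D$. Since $C$ is ample and $D$ is reduced, $Z$ is reduced, so its support is not contained in $Z'$. Since $Z\cap C$ is finite, there is a line $m\in Z\setminus Z'$ disjoint from $l$. By Lemma \ref{backward}, every admissible bundle of rank $3$ with jumping divisor $Z$ or $Z'$ is simple and comes from a good pair with $D_N=D$. The line $m$ does not jump for all of these pairs, so it jumps for at most two. Hence at most two bundles have jumping divisor $Z$. They have $c_2=\alpha$ by Lemma \ref{class}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{forward}]
Write $\cE=\cE_N$. The bundle $N^{-1}$ is acyclic on every fiber of $S\to Q$, so (\ref{dual}) gives $R\pi_*\cE=\cO(-1)^r$. Thus $\cE$ and $\cE(-h)$ are acyclic. So is $\cE^*(-h-A)$, the Serre dual of $\cE(-h)$, and so is $\cE^*(-h)$, by (\ref{eval}). Hence $\mathcal{B}=\cE^*(-h)|_A$ is acyclic.

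The sheaf $R^1\sigma_*\mathcal{B}$ on $l$ is torsion because the pair is good. It has no sections because $H^1(\mathcal{B})=0$. It is therefore zero, and $\cE$ is trivial on every ruling. On the blow-up of a smooth variety along a smooth center, a bundle which is trivial on all fibers is the pull-back of a bundle \cite{Is}. So $\cE=\sigma^*E_N$, with $E_N$ and $E_N(-1)$ acyclic.

By (\ref{dual}), $E_N$ is trivial on the lines of $C$ which do not lie over $Q$. It is thus admissible, and $C\not\subset Z(E_N)$. By (\ref{dual}) again, $E_N$ has a quotient of degree $-1$ on each line of $D_N$. So $Z(E_N)|_C\geq D_N$, and both sides have degree $5r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{backward}]
Put $\cE=\sigma^*E$ and $Q=Q_D$. The complex $R\pi_*\cE$ and its twist by $\cO(-1)$ are acyclic. By Beilinson's theorem on $\PP^2$, it is a direct sum of shifts of $\cO(-1)$. Now $\cE$ is trivial on both components of a general singular fiber, hence on that fiber. By base change, $R\pi_*\cE=\cO(-1)^r$, and the natural map
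$$\varphi:\cO(-h)^r=\pi^*\pi_*\cE\to\cE$$
is bijective along exactly those fibers on which $\cE$ is trivial. Therefore $\det\varphi$ is a nonzero form of degree $r$ on $\PP^2$ vanishing at the $5r$ points of $\rho(D)$. As $5r>r^2$, it is an equation of $Q$.

The surface $S=\pi^{-1}(Q)$ is smooth because $D$ is regular. So $\varphi$ has corank $1$ along $S$, and its cokernel is a line bundle $G$ on $S$. Since $R\pi_*G=0$, its degree on the fibers is $-1$. Put $N=G^{-1}((r-1)h)$. Dualizing $\varphi$ gives
$$0\to\cE^*(-h)\to\cO^r\to N\to0.$$
The first term has the cohomology of $E^*(-1)$, which is Serre dual to $E(-1)$, so it is acyclic. Thus $(Q,N)$ is a pair, and $\cE_N\cong\sigma^*E$. It is good, and $D_N=D$ by Lemma \ref{forward}.

Finally, an endomorphism of $\cE$ preserves the image of $\varphi$ and acts on $G$ by a scalar. After subtracting this scalar, it factors through a map $\cE\to\cO(-h)^r$. This map is zero because $H^0(\cE^*(-h))=0$.
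\end{proof}

\begin{proof}[Proof of Lemma \ref{two}]
Fix one such pair $(Q,N)$. Any other line bundle in question has the same degree as $N$ on every component of every fiber, so it is $N\otimes\pi^*\xi$ with $\xi\in\Pic Q$. Equality of Euler characteristics forces $\deg\xi=0$. This settles the case $r=2$, where $Q\cong\PP^1$.

If $r=3$, then $Q$ has genus $1$. Let $m$ be a line disjoint from $l$. The scheme $m\cap S$ has length $3$ and is embedded in $Q$ by $\pi$. As $N$ is globally generated, $\pi_*N\to\pi_*(N|_{m\cap S})$ is surjective. Its kernel $V$ has rank $2$ and $\chi(V)=0$, hence degree $0$. By (\ref{test}), $m$ jumps for $N\otimes\pi^*\xi$ if and only if $H^0(V\otimes\xi)\neq0$.

If this group vanishes for one $\xi$, then $V$ has no subbundle of positive degree, by Riemann--Roch. So $V$ is semistable, and $H^0(V\otimes\xi)\neq0$ only when $\xi^{-1}$ is one of its at most two Jordan--H\"older factors.
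\end{proof}

\begin{proof}[Proof of Lemma \ref{exist2}]
Take $Q=\pi(l_1)\cup\pi(l_2)$. Then $S=S_1\cup S_2$, where $S_i$ is isomorphic to the smooth cubic surface $Y\cap\langle l,l_i\rangle$. In $\tY$, the two components meet along a smooth conic $c$, and $l_1,l_2$ meet $c$ at distinct points $y_1,y_2\notin l$.

The pencil $|H-l_i|$ on $S_i$ is base point free and has degree $1$ on the fibers of $\pi$. It thus defines a retraction $\psi_i:S_i\to c$. These glue to $\psi:S\to c\cong\PP^1$. Put $N=\psi^*\cO(1)$. The sequence
$$0\to N\to N|_{S_1}\oplus N|_{S_2}\to N|_c\to0$$
shows that $(Q,N)$ is a pair. For general $x\in l$, the point $\psi_i(x)$ is the second intersection of the line $\langle x,y_i\rangle$ with $c$. So $\psi_1(x)\neq\psi_2(x)$, and (\ref{test}), applied to the ruling over $x$, shows that the pair is good.

On $S_i$, the lines of $D_N$ are the five fiber components which miss $l_i$. Hence $\cO_C(D_N)=\rho^*\cO_\Delta(2)\otimes M_{l_1+l_2}^{-1}$. By (\ref{canonical}) and Lemmas \ref{class} and \ref{forward}, $c_2(E_N)=H^2+l-l_1-l_2$.
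\end{proof}

\begin{proof}[Proof of Lemma \ref{exist3}]
We construct pairs over a triangle and deform them.

\emph{The triangle.} Let $m_0$ be a general line. A general line $l'$ meeting $m_0$ is disjoint from $l$, and $\pi(l')$ is transverse to $\Delta$. Moreover $l'$ misses any given plane $\Pi\not\supset m_0$. Indeed, projection from $m_0$ maps the lines $l'$ to the points of a smooth quintic. If they all met $\Pi$, this quintic would lie in the image of the cubic curve $\Pi\cap Y$, or in the image of the tangent hyperplane at the point $\Pi\cap m_0$, which is a line.

In particular, $l'$ can be made to miss finitely many given lines other than $m_0$, and $\pi(l')$ to miss finitely many given points. We can thus choose successively three disjoint lines $l_1,l_2,l_3$, meeting $m_0$ and missing $l$, such that $Q_0=\bigcup\pi(l_i)$ is a triangle transverse to $\Delta$ with no vertex on $\Delta\cup\pi(m_0)$. The surface $S_0=\pi^{-1}(Q_0)$ is the union of three smooth surfaces $S_i\supset l_i$, crossing transversally along three disjoint smooth conics $c_{ij}=S_i\cap S_j$.

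\emph{The line bundles.} The line $l_i$ is a section of the conic bundle $S_i$, of self-intersection $-1$. Contract the five fiber components which miss $l_i$, and then $l_i$. This gives a birational morphism $\psi_i:S_i\to\PP^2$, which takes the pencil of fibers to the pencil of lines through the point $\psi_i(l_i)$. The three points $\psi_i(l_j\cap S_i)$, $j=1,2,3$, are not collinear. We normalize them to be the coordinate points $e_1,e_2,e_3$.

Both $\psi_i$ and $\psi_j$ now map $c_{ij}$ isomorphically onto the line $\langle e_i,e_j\rangle$, and they agree over $e_i$ and $e_j$. For $j\neq i$, rescaling the $j$-th coordinate of $\psi_i$ changes $\psi_i$ on $c_{ij}$, but not on the other double curve of $S_i$. So we may arrange that the $\psi_i$ glue to a morphism $S_0\to\PP^2$. They still glue if we multiply the second coordinate of $\psi_1$ by $\lambda\in k^*$ and the first coordinate of $\psi_2$ by $\lambda^{-1}$. Let $N_\lambda$ be the pull-back of $\cO(1)$ by the resulting morphism.

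A section of $N_\lambda$ is a triple of linear forms $u_i$, with $u_i=u_j$ on $\langle e_i,e_j\rangle$. Then $u_i(e_j)=u_j(e_j)$ for all $i,j$, so the three forms are equal. Hence the difference map
$$\textstyle\bigoplus_i H^0(S_i,N_\lambda)=k^9\longrightarrow\bigoplus_{i<j}H^0(c_{ij},N_\lambda)=k^6$$
has a kernel of dimension $3$, and is surjective. It follows that $(Q_0,N_\lambda)$ is a pair.

\emph{The jumping lines.} Let $R$ be a ruling or a line disjoint from $l$, such that $\pi(R)$ contains no vertex of $Q_0$. Let $(a_{i1}:a_{i2}:a_{i3})$ be the point $\psi_i(R\cap S_i)$. By (\ref{test}), $\cE_{N_\lambda}$ is nontrivial on $R$ exactly when
$$\det\begin{pmatrix}a_{11}&\lambda a_{12}&a_{13}\\ \lambda^{-1}a_{21}&a_{22}&a_{23}\\ a_{31}&a_{32}&a_{33}\end{pmatrix}
=\lambda\,a_{12}a_{23}a_{31}+\lambda^{-1}a_{21}a_{32}a_{13}+\text{constant}$$
vanishes. Since $\psi_i^{-1}\langle e_i,e_j\rangle=l_i\cup c_{ij}$, all off-diagonal entries are nonzero if $R$ misses the $l_i$. The determinant then has one or two roots in $k^*$.

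Taking for $R$ a general ruling, we see that all but at most two values of $\lambda$ give good pairs. Taking for $R$ a general line, we see that it jumps for some $\lambda$. On the other hand, $m_0$ jumps for no $\lambda$, since its matrix is diagonal and invertible. So, among the lines disjoint from $l$, the jumping loci of the $\cE_{N_\lambda}$ are proper closed subsets which together cover a dense open set. Hence the good pairs $(Q_0,N_\lambda)$ have infinitely many distinct jumping divisors.

\emph{The deformation.} Let $Q$ vary among the cubics meeting $\Delta$ in $15$ distinct points. The surfaces $S=\pi^{-1}(Q)$ have $h^i(\cO_S)=h^i(\cO_Q)=1,1,0$ for $i=0,1,2$. Their relative Picard functor is therefore an algebraic space, smooth of relative dimension $1$ over this $9$-dimensional base \cite[\S\S8.3, 8.4]{BLR}. Let $(T,t_0)$ be a connected \'etale neighborhood of a good pair $(Q_0,N_\lambda)$, carrying a universal line bundle. It is smooth of dimension $10$ and dominates $|\cO_{\PP^2}(3)|$. Being a good pair is an open condition. After shrinking $T$, we get a family of admissible bundles, and a morphism $\zeta:t\mapsto Z(E_{N_t})$ to the Hilbert scheme of $F$.

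By Lemma \ref{forward}, $\zeta(t)$ determines $Q_t$. Near $t_0$, the fiber of $\zeta$ thus lies in the component $T_0\ni t_0$ of the smooth curve $\{t: Q_t=Q_0\}$. The image of $T_0$ is open in the component of $\Pic S_0$ containing the $N_\lambda$, so it omits only finitely many of these classes. Hence $\zeta$ is not constant on $T_0$. The point $t_0$ is therefore isolated in its fiber, and $\zeta$ is generically finite.
\end{proof}

\subsection{Application: descent of cycles and integral Hodge classes}\label{appli}

\begin{proof}[Proof of Theorem \ref{descent}]
For a finite extension $K'$ of $K$, let $I(K')$ be the image of $CH^2(Y_{K'})$ in $CH^2(Y_{\overline K})$. Push-forward of cycles shows that the norm, that is, the sum of conjugates, maps $I(K')$ into $I(K)$. The $J_d$ are $K$-varieties, being Galois stable components of the Picard scheme of $F$, and $J_d(K)$ is the set of invariant classes of degree $d$. Recall that a simple bundle over $\overline K$ which is isomorphic to its conjugates over $K'$ is defined over $K'$, since the obstruction lies in $\mathrm{Br}(K')=0$.

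We claim that
\begin{equation}\label{claim}
(r-1)\alpha\in I(K)\qquad\text{for all }\alpha\in J_r(K),\quad r=2,3.
\end{equation}
Let $J_r^\circ$ be a dense open subset, defined over $K$, on which Theorem \ref{count} holds. Suppose first that $\alpha\in J_r^\circ(K)$. The line bundle $L_\alpha$ is defined over $K$, so we can choose a general member $Z$ of $|L_\alpha|$ defined over $K$. The Galois group permutes the at most $r-1$ admissible bundles with jumping divisor $Z$. One of them is thus defined over an extension $K'$ of degree dividing $r-1$. Its second Chern class is $\alpha$, so $\alpha\in I(K')$, and taking the norm gives (\ref{claim}).

An arbitrary point $\alpha\in J_r(K)$ is rationally equivalent on $J_r$ to a $0$-cycle $\sum n_ix_i$ supported in $J_r^\circ$. (A similar move is made in \cite{Vo}.) Summation in the Picard scheme factors through rational equivalence, so $\alpha=\sum n_i\,\mathrm{Nm}_{K(x_i)/K}(x_i)$. The previous case, applied over each field $K(x_i)$, proves the claim.

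An invariant class of degree prime to $3$ has the form $\pm\beta+nH^2$ with $\beta\in J_2(K)$, so it lies in $I(K)$. If $\alpha$ is invariant of degree divisible by $3$, then $2\alpha\in I(K)$ by (\ref{claim}). Among the $27$ lines of a smooth hyperplane section over $K$, some line $m$ is defined over an extension $K'$ of odd degree $e$. As $\alpha-m$ has degree prime to $3$, we get $\alpha\in I(K')$. Hence $e\alpha\in I(K)$, and so $\alpha\in I(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Tsen's theorem, $K=\mathbb{C}(\Gamma)$ satisfies the hypothesis of Theorem \ref{descent}. In particular, the hyperplane class of the generic fiber $Y$ is defined over $K$, and $Y$ is a cubic in $\PP^4_K$. Let $U\subset\Gamma$ be an affine open set over which $f$ is a smooth family of cubics. Choose smooth projective models $g:\mathcal{F}\to\Gamma$ and $\mathcal{P}\to\Gamma$ of the relative Fano surface and universal line over $U$, such that $p$ and $q$ extend to morphisms.

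Let $a\in H^4(X,\ZZ)$ be a Hodge class. By the Lefschetz $(1,1)$ theorem, $p_*q^*a=c_1(\mathcal{L})$ for a line bundle $\mathcal{L}$ on $\mathcal{F}$. On the fibers over $U$, the class $a$ is $d$ times the class of a line, for some integer $d$. So $\mathcal{L}$ lies in the component $J_d$ on these fibers, hence also on the geometric generic fiber. There it equals $L_\alpha$ for a unique $\alpha\in CH^2(Y_{\overline K})$, which is invariant by uniqueness.

By Theorem \ref{descent}, $\alpha$ is the restriction of a cycle $z$ on $X$. The bundle $\mathcal{L}(-p_*q^*z)$ is trivial on the generic fiber of $g$, hence on $\mathcal{F}_U$ after shrinking $U$. Thus $b=a-[z]$ satisfies $p_*q^*b=0$ on $\mathcal{F}_U$.

As $U$ is an affine curve, the Leray spectral sequences and $p_*q^*$ give a commutative diagram with exact rows:
$$\begin{array}{ccccccccc}
0&\to&H^1(U,R^3f_*\ZZ)&\to&H^4(X_U,\ZZ)&\to&H^0(U,R^4f_*\ZZ)&\to&0\\
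&&\downarrow&&\downarrow&&\downarrow&&\\
0&\to&H^1(U,R^1g_*\ZZ)&\to&H^2(\mathcal{F}_U,\ZZ)&\to&H^0(U,R^2g_*\ZZ)&\to&0.
\end{array}$$
The left arrow is bijective by Theorem \ref{classical}(ii). The right one is injective, because a line is sent to an ample class. So $b$ vanishes on $X_U$, and the next lemma finishes the proof.
\end{proof}

\begin{lemm}\label{vertical}
A Hodge class $b\in H^4(X,\ZZ)$ which vanishes on $X_U$ is algebraic.
\end{lemm}

For the nodal fibers of \cite{Vo}, this holds because their $H_4$ is generated by classes of surfaces. We give an argument valid for all fibers, in the spirit of the coniveau arguments of \cite{CTV}.

\begin{proof}
Put $B=X\setminus X_U$ and consider the exact sequence
$$H^3(X_U,\ZZ)\xrightarrow{\ \partial\ }H_4(B,\ZZ)\to H^4(X,\ZZ)\to H^4(X_U,\ZZ).$$
Lift $b$ to $b'\in H_4(B,\ZZ)$. With rational coefficients, the kernel of the last map is the Gysin image of $H^2$ of a resolution of $B$ \cite[Cor.~8.2.8]{De}. By semisimplicity of polarized Hodge structures and the $(1,1)$ theorem, a positive multiple $nb$ is the class of a $2$-cycle $w$ supported on $B$. So $nb'-[w]=\partial c$ for some $c\in H^3(X_U,\ZZ)$.

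The class $c$ is torsion on a dense Zariski open set. Indeed, $Y$ is unirational over a finite extension of $K$. So there are a smooth affine curve $U'$ over $U$, a proper birational morphism $\mu:W\to U'\times\mathbb{A}^3$ with $W$ smooth, and a dominant generically finite morphism $\phi:W\to X_U$. Since $\mu_*\phi^*c\in H^3(U'\times\mathbb{A}^3,\ZZ)=0$, the class $\phi^*c$ vanishes where $\mu$ is an isomorphism. Taking the trace, $(\deg\phi)c$ vanishes on a dense open subset of $X_U$.

The complement of this subset in $X_U$ has a closure containing no component of $B$, and $\partial$ commutes with restriction to open subsets of $X$. Hence there is a smooth dense open set $B^\circ\subset B$, disjoint from the support of $w$, on which $b'$ is a torsion element of $H_4^{BM}(B^\circ,\ZZ)=H^2(B^\circ,\ZZ)$. By the Kummer sequence, such an element is the first Chern class of an algebraic line bundle, so it vanishes after shrinking $B^\circ$. Then $b'$ comes from $H_4(B\setminus B^\circ,\ZZ)$, which is generated by classes of surfaces since $\dim(B\setminus B^\circ)\leq2$.
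\end{proof}

\begin{rema}{\rm
The accompanying statement of \cite{Vo}, that $H^3_{nr}(X,\ZZ/n\ZZ)=0$ for all $n$, follows as it does there. Since $CH_0(X)$ is supported on a curve, \cite{CTV} identifies this group with the $n$-torsion of the group of degree $4$ integral Hodge classes modulo algebraic classes.}
\end{rema}

\end{document}
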